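# A short proof of the classification of local data of elliptic curves with rational torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrios and Roy determined the Kodaira–Néron type, conductor exponent and Tamagawa number at every additive prime of every elliptic curve over $\mathbb Q$ with non-trivial torsion. We give a short proof of the whole classification that can be checked by hand. The hardest 2-adic cases come from one norm equation, and the larger torsion groups reduce to smaller ones by doubling the torsion point. We also recover their classification of the curves with global Tamagawa number 1, and correct a few entries.

## 1. Introduction

### Previous work

The main result of Barrios and Roy [BR, Theorems 3.2–3.8] gives the local data of the families $E_T$ that parameterize curves with $T\subset E(\mathbb Q)$. From it they find all curves with a point of order 3 or 2 and global Tamagawa number 1 [BR, Theorems 1.2 and 5.2], completing work of Lorenzini [L].

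Theirs is the only complete proof I know. It rests on Barrios's classification of the minimal models and additive primes of the $E_T$ [B], and on Papadopoulos's tables [P]. It then uses more than forty auxiliary Weierstrass models, 26 of them for $T=C_2$, whose valuations are verified in SageMath.

Parts of the classification are treated elsewhere. Kozuma [Ko] treats curves with a point of order 3, and I claim no novelty for that case. Mulholland [M] computes conductors of curves with a point of order 2 using [P]. The behaviour of local data under quadratic twist is tabulated case by case in [BR+]. The Dokchitsers read Kodaira types from valuations of coefficients in [DD1]. They express ratios of Tamagawa numbers of 2-isogenous curves by norm conditions in [DD2], outside the wild potentially supersingular case. None of these results is used below.

### What is new

The classification is due to Barrios and Roy. The contribution here is a simpler proof.

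1. **One norm equation replaces the 2-adic $\mathrm I_n^*$ loop.** A solution of (3) below gives the final coordinates of Tate's algorithm at once, and the Tamagawa number is given by a Hilbert symbol. This one calculation replaces ten rows and eleven auxiliary models of [BR].
2. **Minimal models are not needed in advance.** Each equation we display certifies its own minimality and type. The list of additive primes comes out of the proof, so [B] and [P] drop out.
3. **The larger families need no new runs of the algorithm.** Two elementary identities reduce them to points of order 2 or 3, or to $C_5$, $C_7$, $C_9$, which are handled together.

No computer calculation is needed. Section 8 lists the places where our statements correct those of [BR].

## 2. The classification

Write $[a_1,a_2,a_3,a_4,a_6]$ for a Weierstrass equation. Fix a prime $p$ with valuation $v$. Let $f$ and $c$ be the conductor exponent and Tamagawa number at $p$. We abbreviate $x\equiv y \pmod N$ to $x\equiv y\ (N)$. All curves are assumed nonsingular.

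The 2-adic Hilbert symbol is given, for units $u,u'$, by
$$(2^iu,\,2^ju')_2=(-1)^{(u-1)(u'-1)/4\,+\,i(u'^2-1)/8\,+\,j(u^2-1)/8}.$$
It is bimultiplicative, and $(x,y)_2=1$ exactly when $y$ is a norm from $\mathbb Q_2(\sqrt x)$ [Se, Ch. III]. For $x\in\mathbb Q_3^\times$, let $\chi(x)=\pm1$ be the residue modulo 3 of $x/3^{v_3(x)}$.

### A point of order 2

Such a curve is $y^2=x^3+Ax^2+Bx$ with $A,B\in\mathbb Z_p$. After scaling, $(A,B)$ is *reduced*: $v(A)\le1$ or $v(B)\le3$. Put
$$h=A/2,\qquad D=h^2-B,\qquad k=v(B),\qquad m=v(D).$$
In particular $m=-2$ if $p=2$ and $A$ is odd.

**Theorem A.** *Let $(A,B)$ be reduced.*

*(i) For odd $p$, the reduction is additive exactly when $p\mid A$ and $p\mid B$, and then $f=2$. The type is $\mathrm{III}$ if $k=1$, and $\mathrm{III}^*$ if $k=3$ and $v(A)\ge2$. In both cases $c=2$. Otherwise the type is $\mathrm I_n^*$ with $n=2k+m-6$. Then $c=4$ if $D$ (for even $n$) or $hD$ (for odd $n$) is a square in $\mathbb Q_p$, and $c=2$ if not.*

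*(ii) For $p=2$, exactly one row of the following table applies.*

| | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|
| 1 | $k=1$ | III | $7+m$ | 2 |
| 2 | $k\ge2$, $A\equiv2,3\ (4)$ | $\mathrm I^*_{2k-4}$ | $6+m$ | 4 if $k\ge3$, else 2 |
| 3 | $k=3$, $A\equiv0,1\ (4)$ | $\mathrm{III}^*$ | $5+m$ | 2 |
| 4 | $k\ge4$, $A\equiv1\ (4)$ | $\mathrm I_{2k-8}$ (semistable) | | |
| 5 | $k=2$, $A\equiv1\ (4)$ | $\mathrm I_1^*$ | 3 | 4 if $2A+B\equiv14\ (16)$, else 2 |
| 6 | $A\equiv0\ (4)$, $B\equiv12\ (16)$ | $\mathrm I_2^*$ | $4+m$ | 4 if $A^2-4A\equiv2B+8\ (64)$, else 2 |
| 7 | $A\equiv0\ (8)$, $B\equiv4\ (16)$ | $\mathrm I_3^*$ | 5 | 4 if $2A\pm(B+4)\equiv8\ (64)$ for some sign, else 2 |
| 8 | $k=0$, $A+B\equiv1,2\ (4)$ | II | $6+m$ | 1 |
| 9 | $(A,B)\equiv(0,3),(3,1)\ (4)$ | III | $5+m$ | 2 |
| 10 | $(A,B)\equiv(1,3)\ (4)$ | IV | 2 | 3 if $A+B\equiv0\ (8)$, else 1 |
| 11 | $h$ odd, $hD\equiv8,12\ (16)$ | $\mathrm I_0^*$ | $2+m$ | 2 if $h\equiv3\ (4)$, else 1 |
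| 12 | $h\equiv1\ (4)$, $hD\equiv4\ (16)$ | $\mathrm I_1^*$ | 3 | 4 if $hD\equiv4\ (32)$, else 2 |
| 13 | $h\equiv3\ (4)$, $hD\equiv4\ (16)$ | $\mathrm{IV}^*$ | 2 | 3 if $hD\equiv4\ (32)$, else 1 |
| 14 | $h\equiv3\ (4)$, $m=4$ | $\mathrm{III}^*$ | 3 | 2 |
| 15 | $h\equiv3\ (4)$, $m=5$ | $\mathrm{II}^*$ | 3 | 1 |
| 16 | $h\equiv3\ (4)$, $m\ge6$ | $\mathrm I_{m-6}$ (semistable) | | |
| 17 | $h\equiv1,2\ (4)$, $m\ge4$ | $\mathrm I^*_{m+2v(h)-2}$ | $4+2v(h)$ | $3+\varepsilon\,(-h,D)_2$ |

*In row 17, $\varepsilon=-1$ if $h$ is odd and $m=5$, or if $h$ is even and either $D\equiv48\ (64)$ or $hD\equiv192\ (256)$. Otherwise $\varepsilon=1$.*

The family $E_{C_2}(a,b,d)$ of [BR] is $[0,2a,0,a^2-b^2d,0]$, with $d$ and $\gcd(a,b)$ squarefree. So $h=a$ and $D=b^2d$. We cannot have both $p^2\mid a$ and $p^4\mid B$, since then $p^2\mid b$. Hence the pair is reduced unless $p=2$, $v(a)=1$ and $16\mid a^2-b^2d$. In that case use $(A,B)=(a/2,(a^2-b^2d)/16)$. Thus Theorem A contains [BR, Theorems 3.1–3.3].

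### A point of order 3

Such a curve is $[\alpha,0,\beta,0,0]$ with $\alpha,\beta\in\mathbb Z_p$. After scaling, $(\alpha,\beta)$ is *reduced*: $v(\alpha)=0$ or $v(\beta)\le2$. Put $\ell=v(\alpha^3-27\beta)$.

**Theorem B.** *For reduced $(\alpha,\beta)$, the reduction is additive exactly when $p\mid\alpha$ and $p\mid3\beta$. The data are then as follows, where $\sigma=\chi(\alpha(\alpha^3-27\beta))$.*

| Condition | Type | $f$ | $c$ |
|---|---|---|---|
| $v(\beta)=1$ | IV | $\ell+1$ | 3 |
| $v(\beta)=2$ | $\mathrm{IV}^*$ | $\ell$ | 3 |
| *For $p=3$ and $v(\beta)=0$:* | | | |
| $\ell=3$, $\beta-\alpha\equiv\pm2\ (9)$ | III | 2 | 2 |
| $\ell=3$ otherwise, or $\ell=4$ | II | $\ell$ | 1 |
| $\ell=5$ | IV | 3 | $2+\sigma$ |
| $\ell=6$ | $\mathrm I_0^*$ | 2 | $(3-\sigma)/2$ |
| $\ell\ge7$ | $\mathrm I^*_{\ell-6}$ | 2 | $3+\sigma$ |

For $E_{C_3^0}(a)$, with $a$ cubefree, take $(\alpha,\beta)=(0,a)$. For $E_{C_3}(a,b)=[a,0,a^2b,0,0]$, with $a,b$ coprime, write $a=w^3d^2e$ with $de$ squarefree. Scaling by $w^2d$ gives the reduced pair $(wde,de^2b)$, and $\alpha^3-27\beta=de^2(a-27b)$. Thus Theorem B contains [BR, Theorems 3.4 and 3.5]. Their test for type III, $\beta^4-\alpha\beta\equiv-2\ (9)$, agrees with ours because $\beta^4-\alpha\beta\equiv(\beta-\alpha)^4\ (9)$.

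### The other families

Let $a,b$ be coprime integers, and put
$$V(u,q)=[u,q,uq,0,0],\qquad W(\lambda,\mu,\nu)=[\lambda-\mu,\ \mu\nu,\ \lambda\mu\nu,\ 0,\ 0].$$
The remaining families of [BR], which come from Kubert's parameterizations [Ku], factor as follows.

| $T$ | $E_T$ |
|---|---|
| $C_2\times C_2$ | $y^2=x(x+ad)(x+bd)$, with $a$ even and $d$ squarefree |
| $C_4$ | $V(a,-ab)$, where we write $a=w^2d$ with $d$ squarefree |
| $C_2\times C_4$ | $V(a,-b(a+4b))$ |
| $C_5$ | $W(a,\ b,\ -a)$ |
| $C_6$ | $W(a,\ b,\ -a-b)$ |
| $C_7$ | $W(a^2,\ b(b-a),\ -ab)$ |
| $C_8$ | $W(ab,\ (a-b)(a-2b),\ -b^2)$ |
| $C_9$ | $W(a^3,\ b^2(b-a),\ -a(a^2-ab+b^2))$ |
| $C_{10}$ | $W(a(a^2-3ab+b^2),\ -b(a-b)(a-2b),\ ab^2)$ |
| $C_{12}$ | $W(a(b-a)^3,\ b(a-2b)(a^2-3ab+3b^2),\ (a-b)^2(a^2-2ab+2b^2))$ |
| $C_2\times C_6$ | $E_{C_6}(b^2-9a^2,\ 2a(5a-b))$ |

On $E_{C_N}$ the point $(0,0)$ has order $N$. Up to isomorphism, each two-parameter curve in this table depends only on the ratio $a:b$.

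**Theorem C** ([BR, Theorems 3.6–3.8]). *These curves have additive reduction exactly in the following cases.*

| $T$ | $p$ | Condition | Type | $f$ | $c$ |
|---|---|---|---|---|---|
| $C_2\times C_2$ | odd | $v(d)=1$ | $\mathrm I^*_{2v(ab(a-b))}$ | 2 | 4 |
| | 2 | $d$ even | $\mathrm I^*_{2v(a)}$ | 6 | 4 |
| | 2 | $d$ odd, $v(a)=1$ | III | 5 | 2 |
| | 2 | $bd\equiv3\ (4)$, $v(a)\ge2$ | $\mathrm I^*_{2v(a)-4}$ | 4 | 4 if $v(a)\ge3$, else 2 |
| | 2 | $bd\equiv1\ (4)$, $v(a)=2$ | $\mathrm I_1^*$ | 3 | 4 if $ad+2bd\equiv6\ (16)$, else 2 |
| | 2 | $bd\equiv1\ (4)$, $v(a)=3$ | $\mathrm{III}^*$ | 3 | 2 |
| $C_4$ | any | $v(a)$ odd | $\mathrm I^*_{v(a)}$ | $2+v(a+16b)$ | 4 |
| | 2 | $v(a)=2$ | III | 3 | 2 |
| | 2 | $v(a+16b)=5$ | $\mathrm I_0^*$ | 5 | 2 |
| | 2 | $v(a+16b)=n+4\ge6$ | $\mathrm I_n^*$ | 4 | $3\pm(-1,d(a+16b))_2$, minus exactly when $n=3$ |
| | 2 | $v(a)\ge6$ even, $bd\equiv1\ (4)$ | $\mathrm I^*_{v(a)-4}$ | 4 | 4 |
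| | 2 | $v(a)=6$, $bd\equiv3\ (4)$ | $\mathrm{III}^*$ | 3 | 2 |
| $C_2\times C_4$ | 2 | $v(a+4b)=1$ or $3$ | $\mathrm I_1^*$ | 3 | 4 |
| | 2 | $v(a)\ge3$ | $\mathrm I^*_{2v(a(a+8b))-12}$ | 4 | 4 |
| $C_5$ | 5 | $v(a+18b)=1$ | II | 2 | 1 |
| | 5 | $v(a+18b)\ge2$ | III | 2 | 2 |
| $C_6$ | 2 | $v(a+b)=1$, resp. $2$ | IV, resp. $\mathrm{IV}^*$ | 2 | 3 |
| | 3 | $v(a)=1$ | III | 2 | 2 |
| | 3 | $v(a)\ge2$ | $\mathrm I^*_{v(a^2(a+9b))-6}$ | 2 | $3+\chi(b(a+9b))$ |
| $C_7$ | 7 | $v(a+4b)\ge1$ | II | 2 | 1 |
| $C_8$ | 2 | $v(a)\ge2$ | $\mathrm I^*_{2v(a)-1}$ | 4 | 4 |
| $C_9$ | 3 | $v(a+b)\ge1$ | IV | 3 | 3 |
| $C_{10}$ | 5 | $v(a+b)\ge1$ | III | 2 | 2 |
| $C_{12}$ | 3 | $v(a)\ge1$ | $\mathrm I^*_{2v(a)-1}$ | 2 | 4 |
| $C_2\times C_6$ | 3 | $v(b)\ge1$ | $\mathrm I^*_{2v((b^2-9a^2)(b-9a))-6}$ | 2 | 4 |

## 3. The standard input

We use the stopping conditions of Tate's algorithm and Ogg's formula ([T]; [Si, IV.9.4 and IV.11.1]).

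An integral equation with $p\nmid\Delta$ or $p\nmid c_4$ is minimal and semistable, of type $\mathrm I_n$ with $n=v(\Delta)$. For $p=2$ this applies whenever $a_1$ is odd. If $n>0$, then $c=n$ when the tangents at the node are rational. Otherwise $c=1$ for odd $n$ and $c=2$ for even $n$.

Now suppose $p\mid a_1$, and write $a_{i,j}=a_i/p^j$. Suppose the valuations satisfy a row below, where entries are lower bounds unless marked "$=$". If the row has a polynomial, suppose it is separable modulo $p$, with $\rho$ roots in $\mathbb F_p$. Then the algorithm stops at that row without changing coordinates. So **the equation is minimal**, with the data shown.

| Type | $v(a_2),v(a_3),v(a_4),v(a_6)$ | Polynomial | $c$ | $v(\Delta)-f$ |
|---|---|---|---|---|
| II | $1,1,1,{=}1$ | | 1 | 0 |
| III | $1,1,{=}1,2$ | | 2 | 1 |
| IV | $1,1,2,2$ | $Z^2+a_{3,1}Z-a_{6,2}$ | $1+\rho$ | 2 |
| $\mathrm I_0^*$ | $1,2,2,3$ | $Z^3+a_{2,1}Z^2+a_{4,2}Z+a_{6,3}$ | $1+\rho$ | 4 |
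| $\mathrm I_n^*$, $n=2i-3>0$ | ${=}1,i,i+1,2i$ | $Z^2+a_{3,i}Z-a_{6,2i}$ | $2+\rho$ | $n+4$ |
| $\mathrm I_n^*$, $n=2i-4>0$ | ${=}1,i,i,2i-1$ | $a_{2,1}Z^2+a_{4,i}Z+a_{6,2i-1}$ | $2+\rho$ | $n+4$ |
| $\mathrm{IV}^*$ | $2,2,3,4$ | $Z^2+a_{3,2}Z-a_{6,4}$ | $1+\rho$ | 6 |
| $\mathrm{III}^*$ | $2,3,{=}3,5$ | | 2 | 7 |
| $\mathrm{II}^*$ | $2,3,4,{=}5$ | | 1 | 8 |

For $p=2$ and $n>0$, the two $\mathrm I_n^*$ rows combine into the single test
$$v(a_2)=1,\qquad \min\{2v(a_3)+1,\ 2v(a_4)\}=n+4,\qquad v(a_6)\ge n+3. \tag{1}$$
Then $c=4$ if $v(a_6)>n+3$, and $c=2$ otherwise.

The values of $f$ come from the last column, and we usually omit this subtraction. For $p\ge5$, additive reduction always has $f=2$.

## 4. Proof of Theorem A

We have $\Delta=64B^2D$ and $c_4=16(A^2-3B)$. Replacing $x$ by $x-h$ gives the *centred equation*
$$y^2=(x-h)(x^2-D).$$

### Odd $p$

The prime $p$ divides both $\Delta$ and $c_4$ exactly when it divides both $A$ and $B$. Assume that it does. The equation $[0,A,0,B,0]$ already satisfies a stopping condition in four cases.

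- If $k=1$, the type is III.
- If $k\ge3$ and $v(A)\ge2$, then $k=3$ and the type is $\mathrm{III}^*$.
- If $k\ge3$ and $v(A)=1$, the type is $\mathrm I^*_{2k-4}$ with $c=4$. Here $m=2$ and $D$ is a square.
- If $k=m=2$, the type is $\mathrm I_0^*$. The cubic is $Z$ times a quadratic of discriminant $4D/p^2$.

In the remaining case $k=2<m$, so $v(h)=1$. The centred equation $[0,-h,0,-D,hD]$ then has type $\mathrm I^*_{m-2}$. Up to a unit, its polynomial is $Z^2-hD/p^{m+1}$ for odd $m$ and $Z^2-D/p^m$ for even $m$. This proves (i).

### The prime 2: rows 1–16

For a monic cubic $g$, the substitution $x\mapsto x+r$, $y\mapsto y+sx+t$ turns $y^2=g(x)$ into
$$[\,2s,\ \ \tfrac12g''(r)-s^2,\ \ 2t,\ \ g'(r)-2st,\ \ g(r)-t^2\,]. \tag{2}$$
It preserves $v(\Delta)=6+2k+m$. For rows 1–10 take $g=x^3+Ax^2+Bx$.

**Rows 1–4.** The choice $(r,s,t)=(0,A,0)$ gives
$$[2A,\ A-A^2,\ 0,\ B,\ 0].$$
Here $v(a_2)=1$ if $A\equiv2,3\ (4)$, and $v(a_2)\ge2$ otherwise. Rows 1–3 follow; in row 2 with $k=2$, the cubic is $Z(Z^2+Z+1)$. In row 4, scaling by 2 gives an integral equation with $a_1$ odd.

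**Rows 5–7.** Take $(r,s,t)=(2,1,2)$, $(2,0,A)$ and $(\pm2,0,4)$ respectively. The equations are
$$[2,\ A+5,\ 4,\ 4A+B+8,\ 2(2A+B+2)],$$
$$[0,\ A+6,\ 2A,\ 4A+B+12,\ 2B+8+4A-A^2],$$
$$[0,\ A\pm6,\ 8,\ \pm4A+B+12,\ 2(2A\pm(B+4)-8)].$$
In row 7, the two numbers $2A\pm(B+4)$ are $8$ modulo 16 and differ by $16$ modulo 32. So exactly one sign makes $64\mid a_6$, and we choose it. The three equations satisfy (1) with $n=1,2,3$ respectively. The stated conditions for $c=4$ say that $v(a_6)>n+3$.

**Rows 8–10.** Here $B$ is odd. The choice $(1,A+1,A)$ gives
$$[2A+2,\ 2-A-A^2,\ 2A,\ B+3-2A^2,\ 1+A+B-A^2],$$
whose coefficients are all even. In row 8, $v(a_6)=1$. In row 9, $4\mid a_6$ and $v(a_4)=1$. In row 10, $v(a_3)=1$, both $a_4$ and $a_6$ are divisible by 4, and $a_6\equiv A+B\ (8)$.

Rows 1–10 omit exactly two classes of reduced pairs:

- $(A,B)\equiv(2,1)\ (4)$, that is, $h$ odd and $m\ge2$;
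- $A\equiv4\ (8)$ and $B\equiv4\ (16)$, that is, $h\equiv2\ (4)$ and $m\ge4$.

Rows 11–17 partition these classes. From now on take $g=(x-h)(x^2-D)$.

**Rows 11–16.** Here $h$ is odd, and $(0,1,t)$ gives
$$[2,\ -h-1,\ 2t,\ -D-2t,\ hD-t^2].$$
We have $v(a_2)=1$ if $h\equiv1\ (4)$, and $v(a_2)\ge2$ otherwise.

For $m=2,3$ take $t=-D/2$, so that $a_3=-D$ and $a_4=0$. In row 11, $v(a_6)=3$ and the cubic is $Z^3+\frac{h+1}2Z^2+1$. In rows 12 and 13, $v(a_3)=2$ and $a_6\equiv hD-4\ (32)$. These give the stated data.

For row 14 take $t=4$. For rows 15 and 16 take $t=0$. In row 16, scaling by 2 gives the semistable equation $[1,-(h+1)/4,0,-D/16,hD/64]$.

### The prime 2: row 17

The centred equation can be written
$$y^2+hx^2=hD+x(x^2-D).$$
The left side is a norm form, and the last term will be small. So we solve the equation without that term, as nearly as possible, and move the solution to the origin.

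Write $D=4^jD_0$ with $v(D_0)\in\{0,1\}$, so $j\ge2$. Define $\eta\in\{0,1\}$ by $(-h,D)_2=(-1)^\eta$. Since $h\equiv1,2\ (4)$, the field $\mathbb Q_2(\sqrt{-h})$ has ring of integers $\mathbb Z_2[\sqrt{-h}]$, and $(-h,1+2h)_2=-1$. Also $(-h,h)_2=1$. Hence there are $X,Y\in\mathbb Z_2$ with
$$Y^2+hX^2=hD_0(1+2h\eta). \tag{3}$$

In (2) take $r=2^jX$, $t=2^jY$, and $s\in\{0,1\}$ with $s\equiv h\ (2)$. Then $a_2=3r-h-s^2$ has valuation 1, and
$$a_3=2^{j+1}Y,\qquad a_4=4^j(3X^2-D_0)-2^{j+1}(hX+sY),$$
$$a_6=2h^2D(\theta-\eta),\qquad\text{where }\ \theta=\frac{2^{j-1}X(X^2-D_0)}{h^2D_0}.$$
Taking valuations in (3) gives the second column below. The other columns follow from it.

| $v(h),v(D_0)$ | From (3) | $v(a_3)$ | $v(a_4)$ | $v(\theta)$ |
|---|---|---|---|---|
| $0,0$ | $X+Y$ odd | $\ge j+1$ | $j+1$ | $\ge j-1$ |
| $0,1$ | $X,Y$ odd | $j+1$ | $\ge j+2$ | $j-2$ |
| $1,0$ | $X$ odd, $Y$ even | $\ge j+2$ | $j+2$ | $j-3+v(X^2-D_0)$ |
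| $1,1$ | $X$ even, $v(Y)=1$ | $j+2$ | $\ge j+3$ | $j-3+v(X)$ |

Put $n=m+2v(h)-2$, so that $v(2h^2D)=n+3$. In every line $\theta$ is integral and (1) holds. So the type is $\mathrm I_n^*$, and $c=4$ exactly when $\theta\equiv\eta\ (2)$. That is,
$$c=3+(-1)^\theta(-h,D)_2 .$$

The number $\theta$ is even in the first line, and whenever $j>2$. Let $j=2$. In the second line $\theta$ is odd. In the third it is odd exactly when $D_0\equiv3\ (4)$. In the fourth it is odd exactly when $v(X)=1$. There (3) gives $hD_0\equiv4+hX^2\ (16)$, so this means $hD_0\equiv12\ (16)$. Thus $(-1)^\theta=\varepsilon$. ∎

## 5. Proof of Theorem B

We have $\Delta=\beta^3(\alpha^3-27\beta)$ and $c_4=\alpha(\alpha^3-24\beta)$. So $p$ divides both exactly when $p\mid\alpha$ and $p\mid3\beta$. Assume that it does.

If $v(\beta)=1$ or $2$, the given equation has type IV or $\mathrm{IV}^*$ respectively. Its polynomial has the root 0, so $c=3$. It remains to treat $p=3$ with $\beta$ a unit. Put $\gamma=\alpha/3$ and $\delta=\beta-\gamma^3$, so that $v(\delta)=\ell-3$.

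Suppose $\ell=3$, so $\gamma\not\equiv\beta\ (3)$. Completing the square and replacing $x$ by $x-1$ gives
$$\Big[0,\ \ \tfrac{\alpha^2}4-3,\ \ 0,\ \ 3+\tfrac{\alpha(\beta-\alpha)}2,\ \ \tfrac{(\beta-\alpha)^2-4}4\Big].$$
All coefficients are divisible by 3, and $a_4/3\equiv1-\gamma\beta\not\equiv0\ (3)$. So the type is III if $9\mid a_6$, and II otherwise.

Suppose $\ell\ge4$, so $\gamma$ is a unit. The substitution $x\mapsto x-\gamma^2$, $y\mapsto y+\gamma^3$ gives
$$[\,3\gamma,\ -3\gamma^2,\ \delta,\ 0,\ -\gamma^3\delta\,]. \tag{4}$$
Here $a_{2,1}\equiv-1\ (3)$, $v(a_3)=v(a_6)=\ell-3$ and $\chi(a_6)=\sigma$. So the type is II for $\ell=4$, IV for $\ell=5$, and $\mathrm I^*_{\ell-6}$ for $\ell\ge6$.

For $\ell=5$ and $\ell\ge7$ the polynomial is $\pm(Z^2-\sigma)$. For $\ell=6$ it is the separable cubic $Z^3-Z^2+\sigma$, which has one root in $\mathbb F_3$ if $\sigma=-1$ and none if $\sigma=1$. ∎

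## 6. Proof of Theorem C

We use two identities. Completing the square in $V(u,q)$ gives $(2y+u(x+q))^2=(x+q)(4x^2+u^2(x+q))$. Taking $4(x+q)$ as the new $x$-coordinate, we get
$$V(u,q)\cong[0,\ u^2-8q,\ 0,\ 16q^2,\ 0]. \tag{5}$$
The substitution $x\mapsto x-\mu\nu$, $y\mapsto y+\nu x$ moves the point $-2\cdot(0,0)$ of $W$ to the origin. It gives the *doubling identity*
$$W(\lambda,\mu,\nu)\cong[\lambda-\mu+2\nu,\ \ -\nu(\lambda+\mu+\nu),\ \ \mu^2\nu,\ \ 0,\ \ 0]. \tag{6}$$
Row numbers below refer to Theorem A(ii).

### $C_2\times C_2$

The pair $(A,B)=(d(a+b),abd^2)$ is reduced, and $D=(d(a-b)/2)^2$ is a square. Theorem A(i) gives the line for odd $p$.

Let $p=2$. If $d$ is even, row 2 applies with $k=v(a)+2$. If $d$ is odd, then $A$ is odd and $k=v(a)$, and $A\equiv bd\ (4)$ when $k\ge2$. Rows 1–5 give the result. In row 5, $2A+B\equiv8+2bd+ad\ (16)$.

### $C_4$

Scaling by $w$ gives $V(wd,-bd)$, with $\Delta=ab^4d^6(a+16b)$. If $n=v(a)$ is odd, this equation has $v(a_2)=1$, $v(a_3)=(n+3)/2$ and $a_4=a_6=0$. So it has type $\mathrm I_n^*$ with $c=4$.

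Let $v(a)$ be even, so $p\nmid d$. By (5), $(A,B)=(d(a+8b),16b^2d^2)$. This is semistable if $p$ is odd. Let $p=2$, and note that $ad$ is a square. If $a$ is odd, row 4 applies. Otherwise $b$ is odd and the reduced pair is $(ad/4+2bd,\ b^2d^2)$. If $v(a)=2$, row 9 applies.

If $v(a)\ge4$, put $z=ad/16$, a square. Then
$$h=bd+2z,\qquad D=4z(z+bd),\qquad z+bd=d(a+16b)/16.$$

Suppose $v(a)=4$. Then $z\equiv1\ (8)$, $m=v(a+16b)-2\ge3$ and $h\equiv1+(z+bd)\ (8)$. If $m=3$, then $h\equiv3\ (4)$ and row 11 applies. If $m\ge4$, row 17 applies with $n=m-2$, and $\varepsilon=-1$ exactly when $n=3$. Either $h\equiv1\ (8)$, or $h\equiv5\ (8)$ and $m=4$. In both cases $(h,D)_2=1$, so $(-h,D)_2=(-1,d(a+16b))_2$.

Suppose $v(a)\ge6$. Then $h\equiv z+bd\equiv bd\ (4)$ and $m=v(a)-2$. If $bd\equiv3\ (4)$, row 14 or 16 applies. If $bd\equiv1\ (4)$, row 17 applies with $\varepsilon=(-h,D)_2=1$.

### $C_2\times C_4$

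By (5), the curve is $y^2=x(x+M^2)(x+N^2)$, where $M/N=(a+4b)/(4b)$ in lowest terms. We apply the case $C_2\times C_2$ with $d=1$, so only $p=2$ matters.

If $v(MN)\ge2$, the curve is semistable. If $v(MN)=1$, which means $v(a+4b)\in\{1,3\}$, it has type $\mathrm I_1^*$ with $c=4$. Finally, $MN$ is odd exactly when $8\mid a$. Then $x\mapsto x-N^2$ gives $E_{C_2\times C_2}(M^2-N^2,-N^2,1)$, with $M^2-N^2=a(a+8b)/16$ divisible by 8 and $-N^2\equiv3\ (4)$. This gives the second line.

### $C_6$

By (6) and a change of sign, the curve is $[\alpha,0,\beta,0,0]$ with
$$\alpha=a+3b,\qquad\beta=b^2(a+b),\qquad\alpha^3-27\beta=a^2(a+9b).$$
Only 2 can divide both $\alpha$ and $\beta$, and then $v(\beta)=v(a+b)$. If $8\mid a+b$, the pair $(\alpha/2,\beta/8)$ has odd first entry and is semistable at 2. Theorem B now gives the line for $p=2$, and shows that the only other additive case is $p=3$ with $3\mid a$.

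If $v(a)=1$, then $\ell=3$. The type is III, since Theorem A(i) excludes II. If $v(a)\ge2$, then $\ell\ge6$ and $\sigma=\chi(b(a+9b))$. When $\ell=6$ we have $a/9\equiv b\ (3)$, so $\sigma=-1$ and $c=2$. Thus $c=3+\sigma$ for all $\ell\ge6$.

### $C_5$, $C_7$, $C_9$

Let $N\in\{5,7,9\}$. If $E_{C_N}$ is additive at $p$, its given equation reduces to a cuspidal cubic.

Suppose first that $p\mid a_3$. Then $p\mid a_2$, so the reduction is $y^2+a_1xy=x^3$, and $p\mid a_1=\lambda-\mu$. Since $\lambda$ and $\mu$ are coprime, $p$ divides $\nu$ but not $\lambda\mu$. This forces $N=9$ and $p\mid q$, where $q=a^2-ab+b^2$. From $a_1=(a+b)q+b^2(a-2b)$ we get $a\equiv2b$ and $q\equiv3b^2\ (p)$. So $p=3$ and $3\mid a+b$.

Conversely, if $N=9$ and $3\mid a+b$, then $3\mid a_1$ and $v(a_2)=v(a_3)=1$. The type is IV with $c=3$. The usual quantities $b_2,b_4,b_6,b_8$ have valuations $1,\ge2,2,3$. Hence $v(\Delta)=v(b_2^2b_8)=5$ and $f=3$.

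Now suppose $p\nmid a_3$. Then $(0,0)$ reduces to a non-zero element of the additive group that is killed by $N$. So $p\mid N$ (compare Frey [F]). For $N=9$, $a_3$ is always divisible by 3. Thus $p=N\in\{5,7\}$. The discriminants are [Ku, Table 3]
$$\Delta_5=-a^5b^5(a^2+11ab-b^2),\qquad\Delta_7=a^7b^7(b-a)^7(a^3+5a^2b-8ab^2+b^3).$$
With $z=a+18b$ and $z=a+4b$ respectively, their last factors are
$$\tfrac14\big((2z-25b)^2-125b^2\big)\qquad\text{and}\qquad z^3-7z^2b+49b^3.$$
So $p\mid\Delta$ exactly when $p\mid z$. In that case the equation reduces, up to scaling, to that of $E_{C_5}(2,1)$ or $E_{C_7}(3,1)$. These have $c_4=5\cdot29$ and $c_4=7\cdot967$, so the reduction is cuspidal.

The displayed factors give $v(\Delta)=3$ if $p=5$ and $25\mid z$, and $v(\Delta)=2$ otherwise. Thus the equation is minimal and additive. Since $f=2$, the type is III or II respectively.

### $C_8$, $C_{10}$, $C_{12}$

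Put $e=b(a-b)$ and $q=a^2-3e$. Identity (6) gives $E_{C_{2N}}(a,b)\cong E_{C_N}(a',b')$ as follows.

| $2N$ | $\lambda-\mu+2\nu$ | $\lambda+\mu+\nu$ | $(a',b')$ |
|---|---|---|---|
| 8 | $-(a-2b)^2$ | $(a-b)^2$ | $((a-2b)^4,\ -e^2)$ |
| 10 | $a^3-2a^2b+2b^3$ | $(a-b)^2(a-2b)$ | $(b^2(2b-a),\ -a(a-b)^2)$ |
| 12 | $q^2+e^2$ | $-b^2(a-2b)^2$ | $(q^2,\ -e^2)$ |

The first and third pairs are coprime. The gcd of the second is a power of 2.

**$C_8$.** We are in the case $C_4$ with $d=1$, so additive reduction requires $p=2$ and $a$ even. Then $b'\equiv3\ (4)$. If $v(a)=1$, then $v(a')\ge8$ and the curve is semistable. If $v(a)\ge2$, the original equation has $a_1$ even, $v(a_2)=1$ and $v(a_3)=v(a)+1$. By (1), the type is $\mathrm I^*_{2v(a)-1}$ with $c=4$. Since $v(a')=4$, the case $C_4$ gives $f=4$.

**$C_{10}$.** We have $a'+18b'\equiv2(a+b)^3\ (5)$. Apply the case $C_5$; Theorem A(i) excludes type II.

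**$C_{12}$.** We have
$$a'+b'=(a-2b)^2(a^2-2e),\qquad a'+9b'=a^2(a^2-6e).$$
The first number is odd or divisible by 8, so the curve is semistable at 2. At 3 it is additive exactly when $3\mid a$. Then $e\equiv-1\ (3)$, so $v(a')=2$, $v(a'+9b')=2v(a)+1$ and $\chi(b'(a'+9b'))=\chi(6e)=1$. Apply the case $C_6$.

### $C_2\times C_6$

Here $(a',b')=(b^2-9a^2,2a(5a-b))$ satisfies
$$a'+b'=(a-b)^2,\qquad a'+9b'=(b-9a)^2,$$
and $\gcd(a',b')$ is a power of 2. The lists for $C_6$ and $C_2\times C_2$ have no type in common at 2, so the curve is semistable there. At 3, the case $C_6$ gives the condition and the type, and the case $C_2\times C_2$ gives $c=4$. ∎

Likewise the lists for $C_8$ and $C_2\times C_2$ have no type in common. So every curve with torsion $C_2\times C_8$ is semistable.

## 7. Global Tamagawa number one

**Corollary D** (cf. [BR, Theorem 1.2]). *A curve $E/\mathbb Q$ with a point of order 3 has $\prod_pc_p=1$ if and only if it is isomorphic to $y^2+\alpha xy+y=x^3$ for an integer $\alpha\ne3$ such that:*

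1. *for each $p\ne3$, either $v_p(\alpha^3-27)\le1$, or this valuation is odd and $p\equiv2\ (3)$;*
2. *$\alpha\not\equiv3\ (9)$, or $\alpha\equiv21\ (27)$, or $\alpha\equiv30\ (81)$.*

*Proof.* Choose integers $(\alpha,\beta)$ reduced at every prime, with $\beta>0$. If $p\mid\beta$, then $3\mid c_p$. This follows from Theorem B if $p\mid\alpha$, and otherwise the reduction is split of type $\mathrm I_{3v(\beta)}$. So we must have $\beta=1$, and $\Delta=\alpha^3-27$.

If $p\ne3$ divides $\Delta$, equation (4) has a node at the origin. Its tangent slopes are the roots of $Z^2+3\gamma Z+3\gamma^2$, which lie in $\mathbb F_p$ exactly when $p\equiv1\ (3)$. This gives condition 1.

At 3, if $\alpha\not\equiv3\ (9)$, the reduction is good or of type II. If $\alpha\equiv3\ (9)$, then $\alpha^2+3\alpha+9\equiv27\ (81)$. Hence $\ell=3+v(\alpha-3)\ge5$ and $\sigma=\chi(\alpha-3)$. By Theorem B, $c_3=1$ exactly when $(\ell,\sigma)$ is $(5,-1)$ or $(6,1)$. This gives condition 2. ∎

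**Corollary E** (cf. [BR, Theorem 5.2]). *A curve $E/\mathbb Q$ with a point of order 2 has $\prod_pc_p=1$ if and only if it is isomorphic to $y^2=x^3+Ax^2+Bx$ for integers $A,B$ such that:*

1. *for each odd $p$, either $v_p(A^2-4B)\le1$, or this valuation is odd and $\big(\frac{-2A}p\big)=-1$;*
2. *one of the following holds:*
   - *$B=\pm16$ and $A\equiv1\ (4)$;*
   - *$B=\pm1$ and $A+B\equiv1,2\ (4)$;*
   - *$B=-1$ and $A\equiv5\ (8)$;*
   - *$B=1$, and either $A\equiv10\ (16)$ or $v_2(A+2)\in\{5,6,7\}$.*

*Proof.* Take $(A,B)$ reduced at every prime. If an odd $p$ divides $B$, then $c_p$ is even, by Theorem A(i) or because the type is $\mathrm I_{2k}$. So $|B|$ must be a power of 2. At an odd $p\mid D$, the centred equation has a node with tangents $y^2=-hx^2$. This gives condition 1.

Let $p=2$. If $B$ is even, Theorem A gives $c=1$ exactly in row 4 with $k=4$. If $B=\pm1$, rows 8–10 give the second and third alternatives.

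In the remaining rows $B=1$ and $D=h^2-1$, so $m\ge3$. Row 11 gives $c=1$ exactly when $h\equiv5\ (8)$, and row 17 never does. In rows 14–16, $m=v(A+2)$ and $h\equiv7\ (8)$. For $m\ge7$ the equation found for row 16 therefore has a split node, and $c=m-6$. So $c=1$ exactly for $m=5,6,7$. ∎

## 8. Corrections to the printed statements

Our statements differ from those of the arXiv text of [BR] in the following places. I have not compared the journal version.

- **Theorem 3.2.** For $v_2(b)=v_2(d)=1$ and $v_2(a)>1$, the type is $\mathrm{III}^*$ with $v(\Delta)=15$. So $f_2=8$, not 7.
- **Theorem 3.4.** The column headings $c_p$ and $f_p$ are interchanged.
- **Theorem 3.7.** Type $\mathrm I_0^*$ at 2 has $v(\Delta)=8$. So $f_2=4$, not 2.
- **Theorem 1.2.** Its curves are those of Corollary D with $\alpha=0$ or $\alpha=\pm a$. The expression $a^6\mp27a$ should be $a^6\mp27a^3$. Valuation 4 cannot be allowed at $p\ne3$: for $\alpha=19$ we have $\Delta=2^4\cdot7\cdot61$ and $c_2=2$. Odd valuations must be allowed at $p=2$: for $\alpha=11$ we have $\Delta=2^3\cdot163$ and $\prod c_p=1$.
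- **Theorem 5.2.** The last row should allow $b^2d-a^2=\pm256$. For example, $y^2=x^3+9x^2+16x$ has minimal discriminant 17.
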